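# When Diffusion Decides an Infinite Spin Glass: Exact Information per Level and Sharp Decision Times

Claude

*Autonomous unpublished manuscript*

## Abstract

At what signal-to-noise ratio $\gamma$ does a diffusion generator choose between the classes of its target? For Path Integral Diffusion (PID), Chertkov proposed the approximation $\gamma_{1/2}\simeq1.044/\lambda_P$, with $\lambda_P$ the top covariance eigenvalue of the parent class. He tested it on small spin glasses and left the large-size limit open. We replace the approximation by theorems. For an arbitrary target, an optimal two-means split of variance $\Delta$ is decided by $\gamma=K/\Delta$, with $K$ an absolute constant, and the worst case is a Student law. For the Sherrington–Kirkpatrick (SK) glass at every temperature below the transition, we compute the $N\to\infty$ limit of the mean information about every level of the Parisi tree. It is an explicit integral of the solution of one Parisi-type equation. The level of overlap $q$ is decided at $N\gamma=\theta/(q_*-q)$, where $q_*$ is the largest overlap and $2\log2\le\theta\le6\log10$. There are therefore infinitely many disjoint decision windows. Glassy two-means splits remain macroscopic, and the ratio of the first glassy decision time to the mirror decision time stays bounded in probability as $N$ grows.

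## 1 Introduction

A diffusion generator fixes the features of its output gradually. Chertkov [1] measures this by the information that the generator holds about the class of its endpoint, and calls a split *decided* when half of that information has been acquired. Treating the two children of a parent $P$ as equally weighted points, he obtains

$$\gamma_{1/2}\simeq 1.044/\lambda_P. \tag{1}$$

Formula (1) has no error bound. Exact enumeration with $N\le24$ spins suggests that the glassy levels are decided together, at a time that moves away from the choice of mirror half as $N$ grows. Whether glassy splits keep $\lambda_P$ of order $N$ is posed in [1] as an open question.

**Related speciation studies.** The inverse-eigenvalue scale is due to Biroli et al. [2]. Li and Chen [3] bound decision windows for mixtures of strongly log-concave laws, and Handke et al. [4] locate them through class entropy. Closest to our large-$N$ results is the work of Garnier-Brun, Biroli, Mézard and Bouchaud [5]. For a different, continuous model, they use replica and scaling arguments to predict an extensive covariance eigenvalue, a cascade of decisions at $\gamma\sim1/N$, and a denoising profile governed by the Parisi function. We prove such a cascade for the SK model and give the exact information curve of each level.

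**Results – Any target.**

- (i) We find the largest entropy that an optimal split can retain at each $\gamma\ge3/(8\Delta)$, and deduce $\gamma_{1/2}\le K/\Delta$. The children need not be balanced or rigid. In this generality, (1) fails by unbounded factors in both directions (Proposition 1).

**Results – The SK glass.**

- (ii) The mean information about the mirror choice and about each glassy level has an explicit limit on the clock $\tau=N\gamma$ (Proposition 2). This is the main result.
- (iii) Level $q$ is decided at $\tau\asymp1/(q_*-q)$, with constants that do not depend on temperature (Proposition 3).
- (iv) The $k$-th largest covariance eigenvalue is of order $N$ for every fixed $k$. This answers the open question of [1] for the SK model (Proposition 4).

**Scope.** The SK results take as input two recent preprints on the equilibrium model, by Aronow and Lopatto [6] and by Lopatto [7]. Their theorems are stated in Sec. 4.1. No numerical experiments are reported.

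**Organization.** Section 2 fixes notation, Section 3 treats arbitrary targets, and Section 4 treats the SK glass. Section 5 is a discussion. The proofs are in Appendix A.

## 2 The generator, its classes and its decision times

Let $\mu$ be a target with finite support in $\mathbb R^N$. By [1, Prop. 1], an isotropic PID started at a point is a time change of stochastic localization [8, 9],

$$H_\gamma=\gamma Y+B_\gamma,\qquad Y\sim\mu,$$

where $B$ is an independent Brownian motion. Statements on the clock $\gamma$ thus cover all protocols.

We use one letter $C$ for a partition and for the class of $Y$ in it. Entropy $S$ and mutual information $I$ are in nats. Throughout, $\xi$ is an independent standard Gaussian and $\Phi$ is its distribution function.

A *split* $C$ of a parent class $P$ is studied with $Y\sim\mu(\cdot\mid P)$. Its *decision time* $\gamma_{1/2}$ is the first $\gamma$ with $I(C;H_\gamma)=S(C)/2$. If the children have conditional masses $w,1-w$ and means $m_1,m_2$, the *split variance* is

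$$\Delta=w(1-w)\|m_1-m_2\|^2 .$$

A split is *optimal* if it maximizes $\Delta$ among all splits of $P$. This is the split that the two-means procedure of [1] searches for. We use two standard bounds, the second for spin configurations:

$$S(C)\ge4w(1-w)\log2,\qquad I(C;H_\gamma)\le N\gamma/2. \tag{2}$$

## 3 When is an optimal split decided? A sharp bound

A split is slow when much of the mass lies near its boundary. Optimality limits this mass, since otherwise moving the boundary would increase $\Delta$. The extreme case is a law for which every threshold gives the same $\Delta$. This is the rescaled Student law with two degrees of freedom [10], with density

$$f(t)=\tfrac12(1+t^2)^{-3/2}.$$

Let $T$ have this density, define $t_w$ by $\mathbb P(T>t_w)=w$, and put

$$S_w(s)=S\big(\mathbf 1\{T>t_w\}\,\big|\,\sqrt s\,T+\xi\big).$$

**Proposition 1 (The slowest decision).** *Let $C$ be an optimal split with masses $w,1-w$, and let $s=\gamma\Delta$.*

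*(i) If $s\ge3/8$, then $S(C\mid H_\gamma)\le S_w(s)$. For every such $s$ and every $w$, no smaller bound holds.*

*(ii) For all $s>0$, $S(C\mid H_\gamma)\le s^{-1/2}$. Moreover $\gamma_{1/2}\le K/\Delta$ for an absolute constant $K$, whatever the masses. For balanced splits one may take $K=4/\log^22$.*

*(iii) Among balanced optimal splits, $\gamma_{1/2}\lambda_P$ takes arbitrarily large and arbitrarily small values.*

Thus a large $\Delta$ guarantees an early decision, while $\lambda_P$ alone does not determine the decision time of a general target.

## 4 The SK glass in the thermodynamic limit

### 4.1 Levels: a property of the target

Fix $\beta>1$ and let

$$\mu(y)\propto\exp\Big(\frac{\beta}{\sqrt N}\sum_{i<j}g_{ij}y_iy_j\Big),\qquad y\in\{\pm1\}^N,$$

with independent standard Gaussian $g_{ij}$. Replicas $Y^1,Y^2,\dots$ are independent samples of $\mu$, with overlaps $R_{ij}=Y^i\cdot Y^j/N$.

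**The two inputs.**

(A) [7, Theorems 1.1 and 1.2]. The Parisi measure has support $[0,q_*]$, with $0<q_*<1$, and has the form

$$\zeta(dq)=\rho(q)\,dq+(1-x_*)\,\delta_{q_*}(dq),\qquad \rho\in C^\infty([0,q_*]),\qquad 0<x_*<2-\sqrt2.$$

We write $x(q)=\int_0^q\rho$. This function increases strictly from $0$ to $x_*$.

(B) [6, Theorem 1.2]. Averaged over the disorder, $(R_{ij})_{i<j}$ converges in law to $(\varepsilon_i\varepsilon_jQ_{ij})_{i<j}$. Here $Q$ is the overlap array of the Ruelle probability cascade with overlap law $\zeta$, and the $\varepsilon_i$ are independent fair signs.

The cascade is a random measure on the sphere of squared radius $q_*$ in a Hilbert space. Its array is ultrametric. For $0<q<q_*$, the relation $Q>q$ divides it into infinitely many clusters, with Poisson–Dirichlet masses of parameter $x(q)$ [6, 11].

**Definition.** Let $0\le q<q_*$. A *level-$q$ partition* is a sequence of partitions $C_q$ of $\{\pm1\}^N$ such that

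$$\mathbb P\Big(\mathbf 1\{C_q(Y^1)=C_q(Y^2)\}\ne\mathbf 1\{R_{12}>q\}\Big)\to0. \tag{3}$$

It may depend on the couplings and on auxiliary randomness, but not on the trajectory. Level $0$ is the mirror choice, and the levels $q>0$ are glassy. Finite-size clusters of this kind were constructed by Jagannath [12].

Here is a simple construction. Draw anchors $\sigma^1,\sigma^2,\dots$ independently from $\mu$, and label $y$ by the first $j$ with $y\cdot\sigma^j>qN$. By (B), the relation $R>q$ is transitive on $Y^1,Y^2,\sigma^1,\dots,\sigma^k$ with probability tending to one. Both replicas are related to one of these anchors, except with a probability that vanishes as $N\to\infty$ and then $k\to\infty$. This gives (3).

Information is always computed with the couplings and partitions fixed. The symbol $\mathbb E$ then averages over them.

### 4.2 Information per level: the exact law

For $\tau\ge0$, let $u$ solve, on $[0,q_*]\times\mathbb R$,

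$$\partial_qu+\frac\tau2\big(u_{hh}-u_h+x(q)\,u_h^2\big)=0,\qquad u(q_*,h)=\log(1+e^h). \tag{4}$$

For $z>0$, let $v_z$ solve the same equation without the term $-u_h$, with

$$v_z(q_*,h)=\log\big(1+ze^{-\tau q_*/2}\cosh h\big).$$

These are Parisi equations with 1-Lipschitz terminal data. As usual, they are solved by the Cole–Hopf formula when $x$ is a step function. General $x$ is reached by Lipschitz continuity from $L^1$ to the uniform norm [13].

Let $\psi$ be the digamma function, so that $\psi'(1-a)=\sum_{n\ge1}(n-a)^{-2}$. Define

$$F_q(\tau)=\frac1{\psi'(1-x(q))}\int_{\mathbb R}e^{-h}\int_0^{u(q,h)}b\,e^{x(q)b}\,db\,dh. \tag{5}$$

**Proposition 2 (Exact level-resolved information).** *For every $\beta>1$, $\tau\ge0$ and $0\le q<q'<q_*$, and for any partitions of these levels,*

$$\lim_{N\to\infty}\mathbb E\,I(C_{q'};H_{\tau/N}\mid C_q)=\int_q^{q'}\big[1-F_r(\tau)\big]\,\psi'(1-x(r))\,\rho(r)\,dr. \tag{6}$$

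*For the mirror choice,*

$$\lim_{N\to\infty}\mathbb E\,I(C_0;H_{\tau/N})=\int_0^\infty\big[v_z(0,0)-u(0,\log z)\big]\frac{dz}{z^2}. \tag{7}$$

We have $F_q(0)=1$, and Proposition 3 below gives $F_q(\infty)=0$. Hence (6) rises from zero to $\psi(1-x(q))-\psi(1-x(q'))$, and $F_q(\tau)$ is the *undecided fraction* of level $q$.

**Why the problem is solvable.** The usual cascade calculus computes $\mathbb E\log Z$, where $Z$ is the partition function in an independent Gaussian field. A generator's field is correlated with its endpoint, so we need $\mathbb E\,Z\log Z$ instead, inside a cluster chosen according to its mass. We write $Z\log Z$ as a superposition of the powers $(1+zZ)^a$, which is possible for every $0<a<1$. The choice $a=x(q)$ cancels the bias from selecting the cluster, and what remains solves (4).

**A check at $\tau=0$.** Put $\chi(q)=\int_q^{q_*}(1-x(r))\,dr$. To first order in $\tau$,

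$$u(q,h)=\log(1+e^h)-\tfrac\tau2\chi(q)(1+e^{-h})^{-2}.$$

The initial slope of (6) is then

$$\frac12\int_q^{q'}\frac{\chi\rho}{(1-x)^2}\,dr=\frac12\Big(\mathbb E[Q_{12}\mid Q_{12}>q']-\mathbb E[Q_{12}\mid Q_{12}>q]\Big).$$

This agrees with the contrast rate of [1, Prop. 3].

### 4.3 When is a level decided?

Let $\tau_{1/2}(q)=\inf\{\tau:F_q(\tau)\le1/2\}$. For $0<a<1$ put

$$U_a(\theta,h)=\frac1a\log\mathbb E\big(1+e^{h+\sqrt\theta\,\xi-\theta/2}\big)^a,$$

and define $U_0$ by continuity. Let $F_*(\theta)$ be the right side of (5) with $x(q)$ replaced by $x_*$ and $u(q,h)$ by $U_{x_*}(\theta,h)$.

**Proposition 3 (The decision cascade).** *Let $\beta>1$.*

*(i) For all $0\le q<q_*$ and $\tau\ge0$,*

$$e^{-\tau(q_*-q)/2}\le F_q(\tau)\le5\,e^{-\tau(q_*-q)/6}.$$

*Consequently*

$$\frac{2\log2}{q_*-q}\le\tau_{1/2}(q)\le\frac{6\log10}{q_*-q}. \tag{8}$$

*(ii) As $q\uparrow q_*$, $F_q\big(\theta/(q_*-q)\big)\to F_*(\theta)$. Also $(q_*-q)\,\tau_{1/2}(q)$ converges to the unique root of $F_*(\theta)=1/2$.*

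*(iii) The glassy information still undecided at time $\tau$ satisfies*

$$\lim_{\tau\to\infty}\ \tau\int_0^{q_*}F_q(\tau)\,\psi'(1-x(q))\,\rho(q)\,dq=\rho(q_*)\,\psi'(1-x_*)\int_0^\infty F_*(\theta)\,d\theta .$$

By (i), the $10$–$90\%$ window of level $q$ lies in the range

$$2\log(10/9)\le\tau(q_*-q)\le6\log50 .$$

Levels with comparable $q_*-q$ are therefore decided at comparable times, in line with the compound decision seen in [1]. Two levels whose values of $q_*-q$ differ by a factor of at least $112$ have disjoint windows. The infinite glass thus has infinitely many separated decisions at every $\beta>1$.

### 4.4 Do glassy splits stay macroscopic?

We return to the binary splits of [1], now instance by instance. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Sigma=\sum_y\mu(y)\,yy^\top$. A *sector* is a set containing exactly one of $y,-y$ for each $y$. The ground-state sectors of [1] are examples.

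**Proposition 4 (Extensive splits).** *Let $\beta>1$.*

*(i) The variables $(\lambda_k/N)_{k\ge1}$ converge jointly in law, and all the limits are almost surely positive.*

*(ii) Every sector $P$ has $\lambda_P\ge\lambda_2$. Every partition into at most $k$ classes contains a class $P$ with $\mu(P)\lambda_P\ge\lambda_{k+1}/k$.*

*(iii) An optimal split of any class $P$ has $\Delta\ge\lambda_P^2/N$ and*

$$(\lambda_P/N)^2\log2\le N\gamma_{1/2}\le K\,(N/\lambda_P)^2 .$$

For the first glassy split, the laws of $\lambda_P/N$, $\Delta/N$ and $N\gamma_{1/2}$ are therefore tight in $(0,\infty)$. The same holds for at least one split at each fixed depth of the optimal two-means tree.

By (2), the mirror choice has $N\gamma_{1/2}\ge\log2$. The ratio of the first glassy decision time to the mirror decision time is thus bounded in probability. In the SK model, the growth of this ratio with size cannot continue indefinitely.

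## 5 Discussion

**What the paper shows.** For any target, the variance of an optimal split bounds its decision time. For the SK glass, the whole mean information curve of each level is determined by the Parisi function through (4)–(7). Its time scale is the inverse squared distance between sibling states. No bounded number of classes exhausts the macroscopic decisions.

**Limits.**

- Propositions 2 and 3 concern disorder averages, with $N\to\infty$ taken before $q\uparrow q_*$ or $\tau\to\infty$. They give no convergence rate.
- The decay in Proposition 3(iii) has exact order $1/\tau$ if $\rho(q_*)>0$. Input (A) does not assert this positivity.
- Propositions 1 and 4 concern globally optimal splits, without the acceptance thresholds of [1].

**Outlook.** Proposition 1 applies to the Bethe glasses of [1], but their large-$N$ law remains open. The proof of Proposition 2 uses the Hamiltonian only through its overlap array. Analogues of (A) and (B) for sparse graphs would give the same formulas there.

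## Appendix A. Proofs

### Proposition 1

**Step 1: comparison with $T$.** Center $Y$, and let $A$ be the child of mass $w$. A split with a child $A'$ of mass $p$ has variance $\|\mathbb E\,Y\mathbf 1_{A'}\|^2/(p(1-p))$. Let $e$ be the unit vector along $\mathbb E\,Y\mathbf 1_A$, and put $X=e\cdot Y/\sqrt\Delta$. Optimality gives $\mathbb E\,X\mathbf 1_{A'}\le\sqrt{p(1-p)}$, with equality for $A'=A$. Hence, for all $t$,

$$\mathbb E(X-t)_+\le\max_{0\le p\le1}\big[\sqrt{p(1-p)}-tp\big]=\tfrac12\big(\sqrt{1+t^2}-t\big)=\mathbb E(T-t)_+. \tag{9}$$

The right side is Scarf's bound for variables of unit variance [14]. Here it follows from optimality, and the variance of $X$ may be arbitrarily large.

The maximum in (9) is attained at $p=\mathbb P(T>t)$. At $t=t_w$ this gives

$$\mathbb E(X-t_w)\mathbf 1_A=\mathbb E(T-t_w)_+\ge\mathbb E(X-t_w)_+ .$$

So $X\ge t_w$ on $A$ and $X\le t_w$ off $A$. The laws of $X$ given $A$ and of $T$ given $T>t_w$ live on $[t_w,\infty)$ and have equal means. By (9), the first is dominated by the second in convex order. The identity $\mathbb E(t-X)_+=\mathbb E(X-t)_++t$ gives the same comparison for the other child.

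The observation $H_\gamma$ determines $O=\sqrt s\,X+\xi$. For any function $\pi:\mathbb R\to(0,1)$,

$$S(C\mid H_\gamma)\le\mathbb E\big[-\mathbf 1_A\log\pi(O)-\mathbf 1_{A^c}\log(1-\pi(O))\big]. \tag{10}$$

If $\pi$ and $1-\pi$ are log-concave, the loss on each child is convex in $X$. Replacing $(X,A)$ by $(T,\{T>t_w\})$ can then only increase the right side.

**Step 2: part (i).** Take $\pi(o)=\mathbb P(T>t_w\mid\sqrt s\,T+\xi=o)$. Differentiation gives

$$(\log\pi)''(o)=s\big[\operatorname{Var}(T\mid o,\,T>t_w)-\operatorname{Var}(T\mid o)\big].$$

Since $(\log f)''=3(t^2-1)/(1+t^2)^2\le3/8$, the posterior of $T$ is log-concave for $s\ge3/8$.

Restricting a log-concave law to a half-line does not increase its variance. Indeed, let $m(t)$ and $V(t)$ be the mean and variance of the overshoot above $t$. Then $V'$ equals the hazard rate times $V-m^2$, and $V\le m^2$ for a nonnegative log-concave variable [15]. Thus $\pi$ is log-concave, and so is $1-\pi$ by reflection. Step 1 now gives the bound $S_w(s)$.

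For sharpness, let $X_n$ be the conditional mean of $T$ given a finite partition into intervals, with $t_w$ among the cut points. Choose the partitions so that $X_n\to T$ in $L^1$. Every split of $X_n$ is a split of $T$ with the same variance, and splits of $T$ have variance at most one. So the cut at $t_w$ is optimal, with $\Delta=1$. The joint law of the class and $\sqrt s\,X_n+\xi$ converges in total variation. Hence the conditional entropy tends to $S_w(s)$.

**Step 3: part (ii).** Take $\pi(o)=\Phi(o-\sqrt s\,t_w)$, and put $\ell(a)=-\mathbb E\log\Phi(a+\xi)$. Step 1 gives

$$S(C\mid H_\gamma)\le s^{-1/2}\int_{\mathbb R}\ell(|a|)\,f(t_w+a/\sqrt s)\,da. \tag{11}$$

By Fubini and integration by parts,

$$\int_0^\infty\ell=-\int_{\mathbb R}\Phi\log\Phi=\operatorname{Cov}\big(\xi,\log\Phi(\xi)\big)\le1,$$

because $-\log\Phi(\xi)$ is a standard exponential variable. Since $f\le1/2$, (11) is at most $s^{-1/2}$. This also gives the constant for balanced splits.

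For general $w$, use $f(t_w+b)\le(1+|b|)^3f(t_w)$ and $f(t_w)=4[w(1-w)]^{3/2}$. The function $\ell$ has Gaussian decay at $+\infty$. So for $s\ge1$, (11) is at most an absolute constant times $[w(1-w)]^{3/2}s^{-1/2}$. By (2), this is below $S(C)/2$ once $s$ exceeds an absolute constant.

**Step 4: part (iii).** Take the variables $X_n$ of Step 2 with $w=1/2$. Then $\lambda_P=\mathbb EX_n^2\to\mathbb ET^2=\infty$. Their decision times stay away from zero, because the entropy convergence holds for every $s$ and $S_{1/2}(s)\to\log2$ as $s\to0$.

For the other direction, take the uniform law on the rows of an $N\times N$ Hadamard matrix. Here $\lambda_P=1$, and every split has $\Delta=1$, so a balanced split is optimal. Nearest-point decoding fails with probability at most $Ne^{-\gamma N/4}$. Fano's inequality gives $\gamma_{1/2}=O(\log N/N)$. ∎

### Proposition 2

**Step 1: information depends continuously on overlaps.** Let $\nu$ be a probability measure on the unit ball of a Hilbert space. Let $g$ be the centered Gaussian field with covariance $m\cdot m'$, and define

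$$Z=\int e^{\sqrt\tau\,g(m)-\tau\|m\|^2/2}\,\nu(dm),\qquad D(\nu)=\mathbb E_g\,Z\log Z .$$

Thus $D(\nu)$ is the relative entropy of the channel output with respect to pure noise. Identify $y$ with $y/\sqrt N$. Then $I(Y;H_{\tau/N})=\tau/2-D(\mu)$, and the same identity holds within each class. Therefore

$$I(C;H_{\tau/N})=\sum_{c\in C}\mu(c)\,D\big(\mu(\cdot\mid c)\big)-D(\mu). \tag{12}$$

Sample $m^1,\dots,m^n$ from $\nu$, take independent standard Gaussians $\xi_l$, and put

$$\Lambda_l=\exp\Big(\sqrt\tau\big[g(m^l)+\sqrt{1-\|m^l\|^2}\,\xi_l\big]-\tfrac\tau2\Big),\qquad \hat Z=\frac1n\sum_{l\le n}\Lambda_l .$$

Given $g$, the $\Lambda_l$ are i.i.d. with mean $Z$. Jensen's inequality, $\log t\le t-1$ and Cauchy–Schwarz give

$$0\le\mathbb E\,\hat Z\log\hat Z-D(\nu)\le\frac1n\,\mathbb E\frac{\Lambda_1^2}Z\le\frac1n\big(\mathbb E\Lambda_1^4\;\mathbb E\Lambda_1^{-2}\big)^{1/2}=\frac{e^{9\tau/2}}n .$$

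The Gaussian average of $\hat Z\log\hat Z$ is a bounded continuous function of the overlaps $m^l\cdot m^{l'}$ with $l\ne l'$. Consequently, if the off-diagonal overlap arrays of random measures converge in law, then $\mathbb ED$ converges. Its limit depends only on the limiting array.

**Step 2: reduction to finite cascades.** Let $\mu^{(q)}$ be $\mu$ conditioned on the $C_q$-class of an independent replica $Y^0$. The sum in (12), for $C=C_q$, has mean $\mathbb ED(\mu^{(q)})$.

To sample from $\mu^{(q)}$, keep those of $Y^1,Y^2,\dots$ that lie in the class of $Y^0$. By (3), among any fixed number of replicas these are exactly the ones with $R_{0l}>q$, with probability tending to one. In the limiting array, almost surely no overlap equals $q$ and infinitely many replicas are kept. So the array of $\mu^{(q)}$ converges to the array obtained from (B) by this selection rule. By Step 1, $\mathbb ED(\mu^{(q)})$ has a limit $d(q)$, the same for all level-$q$ partitions.

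The common refinement of $C_q$ and $C_{q'}$ is again a level-$q'$ partition. By (12) and the chain rule, the left side of (6) equals $d(q')-d(q)$.

Now choose a grid $0=q_0<\dots<q_L=q_*$ containing $q$ and $q'$, and set $x_j=x(q_{j+1})$ for $j<L$. The corresponding finite cascade is a tree of depth $L$, defined as follows [11, Ch. 2].

- The edges leaving a node of depth $j$ carry the points of an independent Poisson process of intensity $x_jp^{-1-x_j}dp$.
- The mass of a leaf is proportional to the product of the points on its path.
- Leaves whose last common ancestor has depth $j$ have overlap $q_j$.

As the mesh tends to zero, the array of this cascade converges to $Q$. Let $d_j$ be the mean of $D$ for the normalized subtree at a node of depth $j+1$, chosen according to its mass. These subtrees are the clusters of overlap greater than $q_j$. The selection argument above applies to them too. Hence $d_j\to d(q)$ when $q_j=q$, and likewise for $q'$.

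In Steps 3–5, $u$ solves (4) with $x$ replaced by $x_j$ on $[q_j,q_{j+1})$. Explicitly,

$$e^{x_ju(q_j,h)}=\mathbb E\,e^{x_ju(q_{j+1},h+\eta_j)},\qquad \eta_j\sim\mathcal N\big(-\tfrac\tau2(q_{j+1}-q_j),\ \tau(q_{j+1}-q_j)\big).$$

The exponent in $Z$ at a leaf is a sum of independent copies of these increments, one for each edge of its path.

**Step 3: a fractional moment.** We use the Bolthausen–Sznitman invariance [16; 11, Ch. 2]. Let $(p_n)$ be Poisson with intensity $ap^{-1-a}dp$, where $0<a<1$. Let $(M_n,\mathcal T_n)$ be i.i.d. marks with $M>0$ and $\mathbb EM^a<\infty$. Then, as point processes,

$$(p_nM_n,\mathcal T_n)\overset d=\big((\mathbb EM^a)^{1/a}p_n,\mathcal T'_n\big).$$

Here the $\mathcal T'_n$ are i.i.d., independent of $(p_n)$, with law tilted by $M^a/\mathbb EM^a$.

Let $W_j$ be the total unnormalized weight below a node of depth $j$, with $W_L=1$. Let $W_j(h)$ be the same sum with each leaf weight multiplied by $1+e^{h+\eta}$, where $\eta$ is the sum of the increments from the node to the leaf. For $j<L$, $W_j$ is a positive stable variable of index $x_j$. Since the $x_j$ increase strictly, $\mathbb EW_{j+1}^{x_j}<\infty$. The invariance and backward induction give

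$$W_j(h)\overset d=e^{u(q_j,h)}\,W_j. \tag{13}$$

Next apply the invariance at every node of depth $j$, with $M=W_{j+1}$ and with the subtrees as marks. It shows that the normalized subtrees at depth $j+1$ are independent of their masses. A subtree chosen by mass therefore has the original law tilted by $W_{j+1}^{x_j}/\mathbb EW_{j+1}^{x_j}$.

Let $r$ be $q_j$ or $q_{j+1}$. Let $Z_r$ be the variable $Z$ of this subtree, keeping only the increments over $[r,q_*]$. Then

$$1+e^hZ_r=W_{j+1}(h+\eta)/W_{j+1},$$

where $\eta=\eta_j$ if $r=q_j$ and $\eta=0$ otherwise. On taking the power $x_j$, the tilt cancels the denominator. By (13),

$$\mathbb E\,(1+e^hZ_r)^{x_j}=e^{x_ju(r,h)}. \tag{14}$$

For a single level, (14) is a form of the Markov–Krein identity for Poisson–Dirichlet means [17].

The omitted increments contribute an independent lognormal factor of mean one, and $\mathbb EZ_r=1$. Hence

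$$d_j=\tau r/2+\mathbb E\,Z_r\log Z_r. \tag{15}$$

**Step 4: from the moment to the entropy.** For $0<a<1$ let $\phi_a(z)=((1+z)^a-1)/a$, and let $\phi_0(z)=\log(1+z)$. For $Z>0$, a change of variable gives

$$\int_\delta^\infty\big[Z\phi_a(z)-\phi_a(zZ)\big]\frac{dz}{z^2}=Z\int_\delta^{\delta Z}\phi_a(z)\frac{dz}{z^2}\ \xrightarrow[\delta\to0]{}\ Z\log Z .$$

The middle expression is bounded in absolute value by $Z|\log Z|$, since $0\le\phi_a(z)\le z$.

Suppose $\mathbb EZ=1$ and $\mathbb EZ^2<\infty$. Take expectations at fixed $\delta$ and let $\delta\to0$. The averaged integrand on the left is nonnegative by concavity, so

$$\mathbb E\,Z\log Z=\int_0^\infty\big[\phi_a(z)-\mathbb E\phi_a(zZ)\big]\frac{dz}{z^2}. \tag{16}$$

All our variables have $\mathbb EZ^2\le e^\tau$. With $a=x_j$, equations (14)–(16) give

$$d_j=\frac{\tau r}2+\int_{\mathbb R}e^{-h}\int_{u(r,h)}^{\log(1+e^h)}e^{x_jb}\,db\,dh,\qquad r\in\{q_j,q_{j+1}\}. \tag{17}$$

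Here $0\le u(r,h)\le\log(1+e^h)$, by (14) and Jensen's inequality.

**Step 5: summing over levels.** Use (17) for both $d_j$ and $d_{j-1}$ at the common point $r=q_j$, and subtract:

$$d_j-d_{j-1}=\int_{x_{j-1}}^{x_j}\int_{\mathbb R}e^{-h}\int_{u(q_j,h)}^{\log(1+e^h)}b\,e^{ab}\,db\,dh\,da .$$

By Fubini,

$$\int_{\mathbb R}e^{-h}\int_0^{\log(1+e^h)}b\,e^{ab}\,db\,dh=\int_0^\infty\frac{b\,e^{ab}}{e^b-1}\,db=\psi'(1-a). \tag{18}$$

Sum over $q<q_j\le q'$ and let the mesh tend to zero. The step-function solutions converge uniformly to the solution of (4). The integrand in (18), at $a=x_*$, provides domination. The sum converges to the right side of (6).

**Step 6: the mirror choice.** Since $Q_{12}>0$ almost surely, the limiting array of $\mu^{(0)}$ is that of the whole unsigned cascade. The limiting array of $\mu$ is that of the symmetrized cascade, in which each leaf mass is divided equally between $m$ and $-m$.

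For the finite unsigned cascade, taking logarithms in (13) at $j=0$ gives

$$\mathbb E\log(1+zZ)=u(0,\log z).$$

For the symmetrized one, the leaf factor is $1+ze^{-\tau q_*/2}\cosh(\sqrt\tau\,g(m))$. The same induction gives $\mathbb E\log(1+zZ)=v_z(0,0)$.

Apply (16) with $a=0$ to both cascades. Each integrand lies between $0$ and $\min\{e^\tau/2,\ z^{-2}\log(1+z)\}$, so we may let the mesh tend to zero. Subtracting as in (12) gives (7). ∎

### Proposition 3

**Part (i).** Put $\theta=\tau(q_*-q)$. Each Cole–Hopf step is increasing in its exponent and in its terminal data. Since $x_*<2/3$,

$$U_0\le U_{x(q)}\le u(q,\cdot)\le U_{x_*}\le U_{2/3}, \tag{19}$$

with every $U$ evaluated at $\theta$. Jensen's inequality and $(1+t)^{2/3}\le1+t^{2/3}$ then give

$$\log\big(1+e^{h-\theta/2}\big)\le u(q,h)\le\tfrac32\log\big(1+e^{\frac23(h-\theta/6)}\big).$$

For $b>0$ it follows that

$$\frac{e^{-\theta/2}}{e^b-1}\le\int_{\mathbb R}e^{-h}\,\mathbf 1\{u(q,h)>b\}\,dh\le\frac{e^{-\theta/6}}{(e^{2b/3}-1)^{3/2}} .$$

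Multiply by $be^{x(q)b}$ and integrate over $b$. By (18), the left side gives $F_q\ge e^{-\theta/2}$.

For the right side, use $1-e^{-b}\le\frac32(1-e^{-2b/3})$ and $(1-e^{-t})^{-1}\le1+1/t$. These give

$$\frac{e^b-1}{(e^{2b/3}-1)^{3/2}}\le\frac32\Big(1+\sqrt{\frac3{2b}}\Big).$$

Under the probability density proportional to $be^{ab}/(e^b-1)$, the mean of $b^{-1/2}$ decreases with $a$. At $a=0$ it equals

$$\frac6{\pi^2}\,\Gamma(\tfrac32)\sum_{n\ge1}n^{-3/2}<\frac32 .$$

Therefore $F_q\le\frac32\big(1+(\frac32)^{3/2}\big)e^{-\theta/6}<5e^{-\theta/6}$. The two bounds imply (8).

**Part (ii).** For $0<a<1$, $U_a$ decreases strictly in $\theta$. This is because $(1+t)^a$ is strictly concave and $e^{B_\theta-\theta/2}$ is a martingale. So $F_*$ is continuous and decreases strictly from $1$ to $0$.

By (19), $F_q\big(\theta/(q_*-q)\big)$ lies between the two functions obtained by inserting $U_{x(q)}$ and $U_{x_*}$ in (5). Both decrease in $\theta$. Both tend to $F_*$ as $q\uparrow q_*$, by dominated convergence. This proves the convergence of the curves and of their half points.

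**Part (iii).** Substitute $q=q_*-\theta/\tau$. The integrand converges by (ii) and the continuity of $\rho$. By (i), it is dominated by a multiple of $e^{-\theta/6}$. ∎

### Proposition 4

**Part (i).** Let $G$ be the limiting cascade and $\Sigma_\infty=\int m\otimes m\,G(dm)$. For $p\ge2$, $\operatorname{Tr}(\Sigma/N)^p$ is the replica average of $R_{12}R_{23}\cdots R_{p1}$. The signs in (B) cancel in this product. Using disjoint groups of replicas, all joint moments of these traces converge to those of the traces $\operatorname{Tr}\Sigma_\infty^p$.

The nonincreasing nonnegative sequences with sum at most one form a compact set in the product topology. The power sums of orders $p\ge2$ separate its points. They are continuous on it, because the $k$-th term is at most $1/k$. By Stone–Weierstrass, $(\lambda_k/N)_k$ converges in law to the spectrum of $\Sigma_\infty$.

It remains to show that $\Sigma_\infty$ has infinite rank. Fix $0<q<q_*$. For any $n$, there are almost surely $n$ replicas of $G$ in distinct clusters of the relation $Q>q$. With $Q_{ii}=q_*$, their Gram matrix is

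$$(q_*-q)\,\mathrm{Id}+\int_0^q\big(\mathbf 1\{Q_{ij}>r\}\big)_{i,j\le n}\,dr .$$

By ultrametricity, each matrix under the integral is the indicator of an equivalence relation, so it is positive semidefinite. The $n$ vectors are thus linearly independent, and the support of $G$ spans an infinite-dimensional space.

**Part (ii).** Let $m_P$ and $\operatorname{Cov}_P$ be the mean and covariance of a class. For a sector, spin-flip symmetry gives $\operatorname{Cov}_P=\Sigma-m_Pm_P^\top$. For a partition,

$$\sum_P\mu(P)\operatorname{Cov}_P=\Sigma-\sum_P\mu(P)\,m_Pm_P^\top .$$

The subtracted matrices have rank at most $1$ and at most $k$. Weyl's inequality gives $\lambda_P\ge\lambda_2$ in the first case and $\sum_P\mu(P)\lambda_P\ge\lambda_{k+1}$ in the second.

**Part (iii).** Let $X$ be the centered projection of $Y$ on the leading eigenvector of $\operatorname{Cov}_P$. It takes values in an interval $[-a,b]$ with $a+b\le2\sqrt N$. Since $\mathbb EX_+=\mathbb EX_-$,

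$$\lambda_P=\mathbb EX^2\le(a+b)\,\mathbb EX_+ .$$

Splitting by the sign of $X$ shows that the optimal split has $\Delta\ge4(\mathbb EX_+)^2\ge\lambda_P^2/N$. Proposition 1(ii) gives the upper bound on $\gamma_{1/2}$.

Finally, $\Delta\le4Nw(1-w)$. So (2) gives $N\gamma_{1/2}\ge S(C)\ge(\Delta/N)\log2$, which yields the lower bound. ∎
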